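\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amscd,euscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\g}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\T}{\otimes}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bS}{\mathbb S}
\newcommand{\kk}{\mathsf k}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
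\newcommand{\Fl}{\EuScript F}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Degenerate flag varieties: a Koszul proof]
{Degenerate flag varieties of type A: a Koszul proof of normality and the BW theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Fl^a_\bd$ be a PBW degenerate flag variety of type $A$, complete or partial.
Feigin and Finkelberg showed that it is a normal locally complete intersection, has rational
singularities, is Frobenius split, and satisfies a Borel-Weil type theorem. We give a short proof
of these results which does not pass through Schubert varieties. Normality, rationality of the
singularities and the Borel-Weil theorem follow, by means of a Koszul complex, from one vanishing
lemma on a single Grassmannian. The Frobenius splitting is an explicit product of minors.
\end{abstract}

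\maketitle

\section*{Introduction}
Let $W$ be a vector space with a basis $w_1,\dots,w_n$ over an algebraically closed field $\kk$,
and let $pr_j:W\to W$ be the coordinate projection with kernel $\kk w_j$. Fix a sequence
$\bd=(d_1,\dots,d_k)$ with $0<d_1<\dots<d_k<n$. The degenerate flag variety $\Fl^a_\bd$
(see \cite{Fe1}, \cite{Fe2}) is the subscheme of $\prod_s Gr(d_s,W)$ given by the conditions
\[
pr_{d_s+1}\cdots pr_{d_{s+1}}V_s\subset V_{s+1},\qquad s=1,\dots,k-1.
\]
For $\bd=(1,\dots,n-1)$ it is denoted by $\Fl^a_n$. Our purpose is to give a simpler proof of the
three main theorems of Feigin and Finkelberg \cite{FF}, for all $\bd$ at once.

\begin{thm}\label{th1}
The scheme $\Fl^a_\bd$ is integral and normal, and it is a locally complete intersection.
Hence it is Cohen-Macaulay and Gorenstein.
\end{thm}

Let $\kk=\bC$ and $\la=\sum_s m_s\om_{d_s}$ with integers $m_s\ge 0$. Let $V_\la$ be the irreducible
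$\mathfrak{sl}_n$-module of highest weight $\la$, and let $V^a_\la$ be its associated graded for the
PBW filtration. There is a natural map $\imath_\la:\Fl^a_\bd\to\bP(V^a_\la)$, whose construction
is a part of our proof.

\begin{thm}\label{th2}
Over $\bC$, the line bundle $\imath_\la^*\cO(1)$ satisfies
\[
H^0(\Fl^a_\bd,\imath_\la^*\cO(1))^*\simeq V^a_\la,\qquad H^{>0}(\Fl^a_\bd,\imath_\la^*\cO(1))=0.
\]
\end{thm}

The third theorem involves the desingularization $\pi_\bd:R_\bd\to\Fl^a_\bd$ of \cite{FF},
which is recalled in Section \ref{des}.

\begin{thm}\label{th3}
In every characteristic $\Fl^a_\bd$ has rational singularities: $R\pi_{\bd*}\cO_{R_\bd}=\cO_{\Fl^a_\bd}$
and $R^{>0}\pi_{\bd*}K_{R_\bd}=0$. In positive characteristic both $R_\bd$ and $\Fl^a_\bd$ are
Frobenius split.
\end{thm}

We know of two earlier routes to these theorems. In \cite{FF} normality comes from a cell
decomposition and an analysis of the cells of codimension one (a quiver argument is given in
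\cite{CFR}). Rational singularities come from a crepant resolution and Grauert-Riemenschneider
vanishing, and Theorem \ref{th2} comes from Frobenius splitting and reduction modulo $p$.
The shorter route is due to Cerulli Irelli and Lanini \cite{CL}, who identify $\Fl^a_\bd$ with a
Schubert variety for a group of larger rank; the modules $V^a_\la$ are identified with Demazure
modules in \cite{CLL}. The identification in \cite{CL} is elementary, but normality, rationality,
splitting and vanishing are then imported from the corresponding theorems on Schubert varieties.

We use only that $\Fl^a_\bd$ is the zero scheme of a section of a vector bundle on a product of
Grassmannians. Lemma \ref{key} bounds the cohomology of the terms of the Koszul complex on one
factor. Applied to one factor at a time, it shows that forgetting a subspace preserves the structure
sheaf, and this gives normality and rational singularities together. Applied to all factors at once,
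it gives Theorem \ref{th2}. No information on the singular locus is needed, nor any vanishing theorem
for a singular variety or its resolution. The proof of Theorem \ref{th2} stays over $\bC$ and uses
neither normality nor splitting. It also recovers two facts which are inputs in \cite{FF}: the
embedding of $V^a_\la$ into a tensor product of fundamental modules \cite{FFL}, and the description
of $\Fl^a_\bd$ as an orbit closure \cite{Fe1}, \cite{Fe2}.

Several ingredients are borrowed. The tower $R_\bd$, its decomposition into rows, its canonical class
and the closing dimension count are from \cite{FF}. The zero scheme description is standard for quiver
Grassmannians, see \cite{CFR}. The closest method is that of Sutar \cite{Su} and L\H{o}rincz and Weyman
\cite[Section 3]{LW}. They estimate the cohomology of the same Koszul terms, untwisted and in
characteristic zero, in order to study orbit closures of quivers. A similar method is applied to Quot
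schemes in \cite{MOS}. Lemma \ref{key} is a twisted variant of Kapranov's orthogonality relations
\cite{Ka}, and the second half of its proof follows Buchweitz, Leuschke and Van den Bergh
\cite[Section 3]{BLV}. The idea of splitting by a product of minors whose initial term is the product
of all variables comes from \cite{LMP} and \cite{Kn}.

The plan of the paper is the following.\\
Section \ref{def} contains the notation and the classical results that we quote.\\
Section \ref{des} describes the desingularization and the schemes lying between it and $\Fl^a_\bd$.\\
Section \ref{nor} treats the vanishing lemma, normality and rational singularities.\\
Section \ref{fro} gives the Frobenius splitting.\\
Section \ref{bw} gives the Borel-Weil theorem.

\section{Definitions and standard facts}\label{def}
\subsection{The PBW degeneration}
In this subsection $\kk=\bC$. Write $\g=\mathfrak{sl}_n=\fb\oplus\fn^-$, where $\fn^-$ is spanned by
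the matrix units $E_{ab}$, $a>b$. Put $\g^a=\fb\ltimes(\fn^-)^a$, where $(\fn^-)^a=\g/\fb$ is an
abelian ideal, and let $G^a=B\ltimes\exp(\fn^-)^a$ be the corresponding group.
Suppose that a $\g$-module has an increasing filtration with $\fb F_l\subset F_l$ and
$\g F_l\subset F_{l+1}$. Then its associated graded is a $\g^a$-module, and this construction commutes
with tensor products. The module $V^a_\la$ is obtained from the PBW filtration
$F_l=U(\fn^-)_{\le l}v_\la$ of $V_\la$. In particular, $V^a_\la=S(\fn^-)v_\la$.

\begin{example}\label{fund}
In $V_{\om_d}=\Lambda^dW$ the PBW degree of a wedge of basis vectors is the number of its indices
exceeding $d$. Thus $V^a_{\om_d}=\Lambda^dW$ as a vector space, and $E_{ab}\in(\fn^-)^a$ acts in the
usual way if $b\le d<a$ and by zero otherwise. For $x=\sum_{a>b}x_{ab}E_{ab}$ we get
\begin{equation}\label{exp}
\exp(x)v_{\om_d}=\bigwedge_{b=1}^d\Big(w_b+\sum_{a>d}x_{ab}w_a\Big).
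\end{equation}
\end{example}

\subsection{Classical results}
Now $\kk$ is arbitrary. On a Grassmannian, $\cV$ and $\cQ$ denote the tautological subbundle and
quotient bundle, and $\cL=\det\cV^*\simeq\det\cQ$. For a partition $\mu$ we write $\mu'$ for its
transpose and $\bS_\mu$ for the Schur functor, with $\bS_{(t)}=S^t$ and $\bS_{(1^t)}=\Lambda^t$.
Besides general algebraic geometry, we use the following three facts.

\smallskip
{\bf (A)} A tensor product of symmetric and exterior powers of a vector bundle $\cE$ has a filtration
with quotients of the form $\bS_\mu\cE$ (\cite{Bo}, see also \cite[Section 2.3]{W}).
In characteristic zero one has the Cauchy formula
$\Lambda^t(\cE_1\T\cE_2)=\bigoplus_{|\mu|=t}\bS_\mu\cE_1\T\bS_{\mu'}\cE_2$.

\smallskip
{\bf (B)} Let $\cE$ be a vector bundle of rank at least $c$ on a variety $S$. Let $g:F\to S$ be the
bundle of flags of quotients $\cE\to Q_c\to\dots\to Q_0=0$, $\rk Q_t=t$, and put
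$M_t=\ker(Q_t\to Q_{t-1})$. Then
$Rg_*(M_1^{\mu_1}\T\dots\T M_c^{\mu_c})=\bS_\mu\cE$ for $\mu_1\ge\dots\ge\mu_c\ge0$.
This is Kempf's vanishing theorem (\cite[II.4.5]{J}, \cite[Section 4.1]{W}). Over $\bC$ it is the
classical Borel-Weil theorem, which also says that the spaces of sections of dominant line bundles on
flag varieties are irreducible.

\smallskip
{\bf (C)} Let $Y$ be a smooth projective variety in characteristic $p>0$, with local coordinates
$t_1,\dots,t_N$ at some point. Suppose that a global section of $K_Y^{1-p}$ has the local expansion
$f\cdot(dt_1\wedge\dots\wedge dt_N)^{1-p}$, and that $(t_1\cdots t_N)^{p-1}$ has a nonzero coefficient
in $f$. Then $Y$ is Frobenius split (\cite{MR}, \cite[Theorem 1.3.8]{BK}).

\smallskip
The Koszul complex will be used in the following form.

\begin{lem}\label{koszul}
Let $Y$ be a Cohen-Macaulay variety, and let $X$ be the zero scheme of a section of a vector bundle $E$,
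with $\operatorname{codim}X=\rk E$. Let $L$ be a line bundle such that
\begin{equation}\label{cond}
H^q(Y,\Lambda^tE^*\T L)=0\qquad\text{for all } t\ge0,\ q\ge\max(t,1).
\end{equation}
Then $H^{>0}(X,L)=0$ and the restriction $H^0(Y,L)\to H^0(X,L)$ is surjective.
\end{lem}
\begin{proof}
The section is regular, so the complex $\dots\to\Lambda^2E^*\to E^*$ resolves the ideal sheaf $\cI$
of $X$. For $q\ge1$ the groups $H^{q+t-1}(Y,\Lambda^tE^*\T L)$, $t\ge1$, vanish, and hence
$H^q(Y,\cI\T L)=0$. Since also $H^{>0}(Y,L)=0$, both claims follow from the long exact sequence.
\end{proof}

\section{Desingularization}\label{des}
\subsection{Definition}
Order the set $\Pi=\{(i,j):1\le i\le j\le n-1\}$ componentwise. For $\al=(i,j)$ put
\[
W_\al=\spa(w_1,\dots,w_i,w_{j+1},\dots,w_n),\qquad Gr_\al=Gr(i,W_\al).
\]
The bundles $\cV_\al$ and $\cQ_\al$ on $Gr_\al$ have ranks $i$ and $n-j$. Therefore
\begin{equation}\label{mono}
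\al\le\be\quad\Longrightarrow\quad \rk\cV_\al\le\rk\cV_\be,\quad \rk\cQ_\al\ge\rk\cQ_\be.
\end{equation}
For $\al=(i,j)\le\be=(i',j')$ let $pr:W_\al\to W_\be$ be the restriction of $pr_{j+1}\cdots pr_{j'}$.
These maps are compatible with composition.

\begin{dfn}
For $\Gamma\subset\Pi$, let $X_\Gamma\subset\prod_{\al\in\Gamma}Gr_\al$ be the closed subscheme on which
the maps $\cV_\al\to\cQ_\be$ induced by $pr$ vanish for all $\al<\be$ in $\Gamma$. For empty $\Gamma$
it is a point.
\end{dfn}

So $X_\Gamma$ parametrizes the collections $(V_\al)$ with $pr\,V_\al\subset V_\be$. It is enough to
impose this condition when no element of $\Gamma$ lies between $\al$ and $\be$. For
$\Gamma'\subset\Gamma$ there is a forgetful map $X_\Gamma\to X_{\Gamma'}$.

The set $\{(d_s,d_s)\}_s$ gives $\Fl^a_\bd$. The set
$P_\bd=\{(i,j)\in\Pi: i\le d_s\le j\text{ for some }s\}$ gives, by definition, $R_\bd$, and
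$\pi_\bd:R_\bd\to\Fl^a_\bd$ is the forgetful map. We write $R_n=X_\Pi$. For $0\le r\le n-1$ we also
need the sets
\[
D_r=\{(i,j)\in\Pi:j-i=r\},\qquad Z_r=D_r\cup D_{r+1},\qquad \Pi_r=\bigcup_{t\ge r}D_t.
\]
Thus $X_{D_0}=\Fl^a_n$ and $D_{n-1}=\emptyset$. The zigzag $Z_r$ is a chain, that is, a totally
ordered set:
\[
(1,r+1)<(1,r+2)<(2,r+2)<(2,r+3)<\cdots.
\]
Call $\Gamma$ \emph{saturated} if with each $(i,j)$ it contains all $(i',j')\in\Pi$ such that $i'\le i$
and $j'\ge j$. The sets $P_\bd$ and $\Pi_r$ are saturated.

\begin{lem}\label{tower}
$1)$ If $\Gamma'\subset\Gamma$ are saturated, then $X_\Gamma\to X_{\Gamma'}$ is a tower of
$\bP^1$-bundles. In particular, $R_\bd$ is smooth and irreducible.\\
$2)$ The following square is Cartesian, and its horizontal arrows are towers of $\bP^1$-bundles:
\[
\begin{CD}
X_{\Pi_r} @>>> X_{\Pi_{r+1}}\\
@VVV @VVV\\
X_{Z_r} @>>> X_{D_{r+1}}.
\end{CD}
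\]
\end{lem}
\begin{proof}
In a saturated set a relation $(i,j)\le(i',j')$ factors through $(i,j')$ into steps which increase one
coordinate by $1$. So only such steps need to be imposed. Add the elements of $\Gamma\setminus\Gamma'$
in order of decreasing $j-i$; all intermediate sets are saturated. The conditions on a new subspace
$V_{i,j}$ are
\begin{equation}\label{fibre}
V_{i-1,j}\subset V_{i,j}\subset V_{i,j+1}\oplus\kk w_{j+1},
\end{equation}
where $V_{0,j}=0$ and $V_{i,n}=\spa(w_1,\dots,w_i)$. The outer terms are already nested subbundles on
the base, of ranks $i-1$ and $i+1$. So we are choosing a line in a bundle of rank two, which proves $1)$.
In $2)$ both horizontal arrows are given by the same independent choices \eqref{fibre}, one for each
$(i,j)\in D_r$.
\end{proof}

\subsection{The open cell and irreducibility}
Let $\Gamma=\{\al_1<\dots<\al_l\}$ be a chain. Then $X_\Gamma$ is the zero scheme of a section of
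\begin{equation}\label{E}
E_\Gamma=\bigoplus_{s=1}^{l-1}\cV_{\al_s}^*\T\cQ_{\al_{s+1}}.
\end{equation}
Its \emph{expected dimension} is $\sum_s\dim Gr_{\al_s}-\rk E_\Gamma$.

For any $\Gamma$, let $U_\Gamma\subset X_\Gamma$ be the open subscheme on which each $V_\al$,
$\al=(i,j)$, has a basis of the form
\[
w_b+\sum_{a>j}x^\al_{ab}w_a,\qquad b=1,\dots,i.
\]
In these coordinates the condition $pr\,V_\al\subset V_\be$ says that $x^\al_{ab}=x^\be_{ab}$
whenever both sides are defined.

\begin{lem}\label{cell}
If $\Gamma$ is a chain or is saturated, then $x_{ab}=x^\al_{ab}$ does not depend on $\al$, and
$U_\Gamma$ is the affine space with these coordinates. For a chain, $U_\Gamma$ has the expected dimension.
\end{lem}
\begin{proof}
In a chain, the elements $\al$ for which $x^\al_{ab}$ is defined form an interval. The $\rk E_\Gamma$
equations identify the coordinates at consecutive elements of these intervals, so they are linearly
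independent. In a saturated set we have $x^{(i,j)}_{ab}=x^{(b,j)}_{ab}=x^{(b,a-1)}_{ab}$.
\end{proof}

\begin{prop}\label{lci}
If $\Gamma\subset Z_r$ for some $r$, then $X_\Gamma$ is an integral locally complete intersection of
the expected dimension. This applies to $\Fl^a_\bd$, and the map $\pi_\bd$ is birational.
\end{prop}
\begin{proof}
Forgetting an element $\be$ of a chain is a surjective map. Indeed, if $\al<\be<\gamma$ are consecutive,
we have to find $V_\be$ with $pr\,V_\al\subset V_\be\subset pr^{-1}V_\gamma$. The outer spaces are
nested. By \eqref{mono} the first has dimension at most $\rk\cV_\be$ and the second has codimension at
most $\rk\cQ_\be$ in $W_\be$, so $V_\be$ exists. If $\al$ or $\gamma$ is absent, the corresponding outer
space is $0$ or $W_\be$.

If $X_{D_{r+1}}$ is irreducible, then so is $X_{Z_r}$ by Lemma \ref{tower}, and hence so are its images
$X_\Gamma$, $\Gamma\subset Z_r$. One of them is $X_{D_r}$. Since $X_{D_{n-1}}$ is a point, descending
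induction shows that all these schemes are irreducible. By Lemma \ref{cell} they have the expected
dimension and are generically reduced. So they are locally complete intersections, hence
Cohen-Macaulay, hence reduced. Finally, the open cells of $R_\bd$ and $\Fl^a_\bd$ have the same
coordinates, namely the $x_{ab}$ with $b\le d_s<a$ for some $s$.
\end{proof}

\section{Normality and rational singularities}\label{nor}
\subsection{The vanishing lemma}
\begin{lem}\label{key}
Let $H$ be a vector space of dimension $d+c$, where $d,c\ge1$. Let $A$ and $C$ be vector spaces with
$\dim A\le d$ and $\dim C\le c$, and let $m\ge0$. Then
\[
H^q\big(Gr(d,H),\ \Lambda^u(A\T\cQ^*)\T\Lambda^v(\cV\T C)\T\cL^m\big)=0\qquad\text{for } q>\min(u,v).
\]
\end{lem}
\begin{proof}
The isomorphism $Gr(d,H)\simeq Gr(c,H^*)$ interchanges $\cV$ and $\cQ^*$ and preserves $\cL$. So it is
enough to treat $q>v$. The tautological sequence gives the exact Koszul complex
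\[
0\to\Lambda^v(\cV\T C)\to N^0\to\dots\to N^v\to0,\qquad N^t=\Lambda^{v-t}(H\T C)\T S^t(\cQ\T C).
\]
Hence it suffices to show that $\Lambda^u(A\T\cQ^*)\T S^t(\cQ\T C)\T\cL^m$ has no higher cohomology.
Choose bases in $A$ and $C$, and use $\Lambda^e\cQ^*\simeq\Lambda^{c-e}\cQ\T\cL^{-1}$ and
$\cL\simeq\Lambda^c\cQ$. Since $m-\dim A\ge-d$, our bundle becomes a direct sum of bundles
$P\T\cL^{-d}$, where $P$ is a tensor product of symmetric and exterior powers of $\cQ$.
By (A) we may replace $P$ by $\bS_\mu\cQ$, where $\mu=(\mu_1,\dots,\mu_c)$.

Let $F$ be the variety of flags of quotients $H\to Q_c\to\dots\to Q_1$. By (B) applied to $\cQ$,
\[
H^q(Gr(d,H),\bS_\mu\cQ\T\cL^{-d})=H^q(F,M_1^{\mu_1-d}\T\dots\T M_c^{\mu_c-d}).
\]
If $\mu_c\ge d$, this vanishes for $q>0$ by (B) applied to $H$. Otherwise $-d\le\mu_c-d\le-1$.
Forgetting $Q_c$ makes $F$ a $\bP^d$-bundle, and our line bundle restricts to $\cO(\mu_c-d)$ on the
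fibers. So in this case it has no cohomology at all.
\end{proof}

\subsection{Forgetting a subspace}
Call a proper map $f:X\to Y$ \emph{acyclic} if $\cO_Y\to Rf_*\cO_X$ is an isomorphism. Projective
bundles are acyclic, and acyclicity is preserved by flat base change. If $f$ is acyclic, then a proper
map $g$ is acyclic if and only if $gf$ is.

\begin{prop}\label{forget}
For $\Gamma'\subset\Gamma\subset Z_r$ the map $f:X_\Gamma\to X_{\Gamma'}$ is acyclic.
\end{prop}
\begin{proof}
We may assume that $\Gamma'=\Gamma\setminus\{\be\}$. Let $\Gamma_-$ and $\Gamma_+$ be the parts of
$\Gamma'$ below and above $\be$, and put $T=X_{\Gamma_-}\times X_{\Gamma_+}$. Then $X_{\Gamma'}$ is
closed in $T$, and $X_\Gamma\subset T\times Gr_\be$ is the zero scheme of a section of the bundle $E$ with
\[
E^*=(\cV_\al\T\cQ_\be^*)\oplus(\cV_\be\T\cQ_\gamma^*).
\]
Here $\al<\be<\gamma$ are consecutive in $\Gamma$, and a summand is omitted if the neighbor is absent.
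By Proposition \ref{lci}, $T$ is a Cohen-Macaulay variety and $X_\Gamma$ has codimension $\rk E$.

Let $S\subset T$ be an affine open set on which $\cV_\al$ and $\cQ_\gamma$ are trivial. On
$S\times Gr_\be$ the bundle $\Lambda^tE^*$ is a sum of pullbacks of the bundles of Lemma \ref{key},
with $m=0$ and $u+v=t$. The bounds on $\dim A$ and $\dim C$ hold by \eqref{mono}. Since
$\min(u,v)<\max(t,1)$, Lemma \ref{koszul} applies to $Y=S\times Gr_\be$ and $L=\cO$. It shows that
$R^{>0}f_*\cO=0$ and that $\cO_T\to f_*\cO$ is surjective. Hence $\cO_{X_{\Gamma'}}\to f_*\cO$ is
surjective. It is also injective, because $X_{\Gamma'}$ is reduced and $f$ is onto.
\end{proof}

\begin{thm}\label{acyclic}
The map $\pi_\bd:R_\bd\to\Fl^a_\bd$ is acyclic.
\end{thm}
\begin{proof}
We show by descending induction that $X_{\Pi_r}\to X_{D_r}$ is acyclic. For $r=n-1$ both schemes are
points. If the claim holds for $r+1$, then $X_{\Pi_r}\to X_{Z_r}$ is acyclic by flat base change in the
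square of Lemma \ref{tower}, and $X_{Z_r}\to X_{D_r}$ is acyclic by Proposition \ref{forget}.

Thus $R_n\to\Fl^a_n$ is acyclic. So is $\Fl^a_n\to\Fl^a_\bd$, again by Proposition \ref{forget}.
Their composition equals the tower of $\bP^1$-bundles $R_n\to R_\bd$ followed by $\pi_\bd$.
Hence $\pi_\bd$ is acyclic.
\end{proof}

\begin{cor}
Theorem \ref{th1} and the first assertion of Theorem \ref{th3} hold.
\end{cor}
\begin{proof}
Since $R_\bd$ is smooth and $\pi_{\bd*}\cO=\cO$, the variety $\Fl^a_\bd$ is normal. The rest of
Theorem \ref{th1} is contained in Proposition \ref{lci}. As $\Fl^a_\bd$ is Gorenstein and $\pi_\bd$ is
birational, Grothendieck duality gives
$R\pi_{\bd*}K_{R_\bd}=R\mathcal Hom(R\pi_{\bd*}\cO,K_{\Fl^a_\bd})=K_{\Fl^a_\bd}$.
\end{proof}

\begin{rem}
For complete flags this section can be freed even from (A) and (B). In that case we only forget elements
$\be=(i,j+1)$ with neighbors $(i,j)$ and $(i+1,j+1)$. Over a small affine open set $S\subset X_{\Gamma'}$
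choose a subbundle $\mathcal A\subset\cV_{i,j}$ of corank one whose fibers do not contain $w_{j+1}$.
Then $V_\be$ is a line in the rank two bundle $\cV_{i+1,j+1}/pr\,\mathcal A$, subject to the two linear
equations $pr\,V_{i,j}\subset V_\be$ and $V_\be\subset W_\be$. So the ideal $\cI$ of $f^{-1}(S)$ in
$S\times\bP^1$ is a quotient of $\cO(-1)^{\oplus2}$. Since $H^1$ is right exact on $S\times\bP^1$, we get
$H^{>0}(\cI)=0$, and this replaces the use of Lemmas \ref{koszul} and \ref{key}.
\end{rem}

\section{Frobenius splitting}\label{fro}
Let $\kk$ have characteristic $p>0$. If $f_*\cO_X=\cO_Y$, then the direct image of a Frobenius splitting
of $X$ is a splitting of $Y$. The maps $R_n\to R_\bd\to\Fl^a_\bd$ are acyclic, so the following statement
completes the proof of Theorem \ref{th3}.

\begin{thm}
The variety $R_n$ is Frobenius split.
\end{thm}
\begin{proof}
The relative tangent bundle of the $\bP^1$-bundle \eqref{fibre} is
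$\cL_{i,j}^2\T\cL_{i-1,j}^{-1}\T\cL_{i,j+1}^{-1}$, where $\cL_{0,j}$ and $\cL_{i,n}$ are trivial.
Multiply these over $\Pi$. For $i<j$ the factor $\cL_{i,j}^{-1}$ occurs twice, at $(i+1,j)$ and at
$(i,j-1)$, while $\cL_{i,i}^{-1}$ does not occur. Therefore
\[
K_{R_n}^{-1}=\bigotimes_{i=1}^{n-1}\cL_{i,i}^2.
\]

The open cell of $R_n$ has coordinates $x_{ab}$, $1\le b<a\le n$. For $2\le s\le 2n-1$ put
\[
I_s=\{b:\ 1\le b<s-b\le n\},\qquad \Delta_s=\det(x_{s-b,b'})_{b,b'\in I_s},
\]
with $\Delta_2=1$. Let $i=\lfloor s/2\rfloor$. Then $b'\le i<s-b$ for $b,b'\in I_s$, so up to sign
$\Delta_s$ is a Pl\"ucker coordinate of $V_{i,i}$, that is, a global section of $\cL_{i,i}$. Each $i$
arises from exactly two values of $s$. Hence $\sigma=\prod_s\Delta_s$ is a global section of
$K_{R_n}^{-1}$. Invertible functions on an affine space are constant, so on the open cell $\sigma$ is a
nonzero scalar multiple of $\prod_s\Delta_s\cdot(\bigwedge dx_{ab})^{-1}$.

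Give $x_{ab}$ the weight $(a+b)^2$. The term of $\Delta_s$ attached to a permutation $\tau$ of $I_s$
has weight
\[
\sum_{b\in I_s}(s-b+\tau(b))^2=s^2\,\#I_s+\sum_{b\in I_s}(\tau(b)-b)^2.
\]
So the unique term of lowest weight in $\Delta_s$ is $\prod_{b\in I_s}x_{s-b,b}$. Every variable
$x_{ab}$ appears in exactly one of these products, the one with $s=a+b$. Thus the term of lowest weight
in $\prod_s\Delta_s^{p-1}$ is $\prod_{a>b}x_{ab}^{p-1}$, and (C) applies to $\sigma^{p-1}$.
\end{proof}

\begin{example}
For $n=4$ we have $\sigma=x_{21}\,x_{31}\,(x_{41}x_{32}-x_{42}x_{31})\,x_{42}\,x_{43}$.
\end{example}

\section{The BW-type theorem}\label{bw}
Let $\kk=\bC$ and $\la=\sum_sm_s\om_{d_s}$, $m_s\ge0$. From Sections \ref{nor} and \ref{fro} we need only
Lemma \ref{key}. Put $Y=\prod_{s=1}^kGr(d_s,W)$, denote the bundles coming from the $s$-th factor by
$\cV_s$, $\cQ_s$, $\cL_s$, and let $\cL_\la=\bigotimes_s\cL_s^{m_s}$. We set $d_0=0$ and $d_{k+1}=n$.

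\subsection{Cohomology of line bundles}
\begin{prop}\label{van}
The groups $H^{>0}(\Fl^a_\bd,\cL_\la)$ vanish, the restriction
$H^0(Y,\cL_\la)\to H^0(\Fl^a_\bd,\cL_\la)$ is surjective, and $\dim H^0(\Fl^a_\bd,\cL_\la)=\dim V_\la$.
\end{prop}
\begin{proof}
By Proposition \ref{lci}, $\Fl^a_\bd\subset Y$ is the zero scheme, of codimension $\rk E$, of a section
of $E=\bigoplus_{s<k}\cV_s^*\T\cQ_{s+1}$. By the Cauchy formula, $\Lambda^tE^*\T\cL_\la$ is a direct sum
of the bundles
\[
\cL_\la\T\bigotimes_{s=1}^{k-1}\big(\bS_{\mu(s)}\cV_s\T\bS_{\mu(s)'}\cQ_{s+1}^*\big)
=\bigotimes_{s=1}^k\big(\bS_{\mu(s-1)'}\cQ_s^*\T\bS_{\mu(s)}\cV_s\T\cL_s^{m_s}\big).
\]
Here $\mu(s)$ is a partition of $t_s$, with $t_0=t_k=0$ and $\sum_st_s=t$. Take a nonzero summand.
The $s$-th factor on the right lives on $Gr(d_s,W)$. By the Cauchy formula again, it is a direct summand of
\[
\Lambda^{t_{s-1}}(\bC^{d_{s-1}}\T\cQ_s^*)\T\Lambda^{t_s}(\cV_s\T\bC^{n-d_{s+1}})\T\cL_s^{m_s}.
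\]
By Lemma \ref{key} and the K\"unneth formula, our summand has cohomology only in degrees
\[
q\le\sum_{s=1}^k\min(t_{s-1},t_s).
\]
This bound is $0$ for $t=0$. For $t>0$ it is less than $t$: the $s$-th term is at most $t_s$, and it is
zero for the first $s$ with $t_s>0$. So \eqref{cond} holds, and Lemma \ref{koszul} gives the first two
claims.

The Koszul complex now yields
$\dim H^0(\Fl^a_\bd,\cL_\la)=\sum_t(-1)^t\chi(Y,\Lambda^tE^*\T\cL_\la)$. Replacing the projections by
identity maps, we get another section of $E$. Its zero scheme is the classical flag variety $\Fl_\bd$,
which also has the expected dimension $\sum_sd_s(d_{s+1}-d_s)$. So the same sum equals
$\chi(\Fl_\bd,\cL_\la)=\dim V_\la$.
\end{proof}

\subsection{The space of sections}
\begin{proof}[Proof of Theorem \ref{th2}]
Consider the $\g^a$-module
\[
M=\bigotimes_s(V^a_{\om_{d_s}})^{\T m_s}=\bigotimes_s(\Lambda^{d_s}W)^{\T m_s}
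\]
and the tensor product $v\in M$ of the highest weight vectors. The Cartan embedding
$V_\la\to\bigotimes_sV_{\om_{d_s}}^{\T m_s}$ takes the PBW filtration into the tensor product of the PBW
filtrations. So it induces a map of graded $\g^a$-modules
\[
\kappa:V^a_\la\to M,\qquad \operatorname{Im}\kappa=S(\fn^-)v.
\]

Let $\jmath:Y\to\bP(M)$ be the Pl\"ucker-Segre map, so that $\jmath^*\cO(1)=\cL_\la$. By \eqref{exp}, it
sends the point of the open cell of $\Fl^a_\bd$ with coordinates $(x_{ab})$ to the line through
$\exp(x)v$. The vectors $\exp(x)v$ span $S(\fn^-)v$, as one sees from their Taylor coefficients in $x$.
Since $\Fl^a_\bd$ is integral, a section of $\cL_\la$ which vanishes on the open cell is zero.
Hence the kernel of the composition
\[
M^*\to H^0(Y,\cL_\la)\to H^0(\Fl^a_\bd,\cL_\la)
\]
is the annihilator of $\operatorname{Im}\kappa$. The first arrow is a nonzero map of $(SL_n)^k$-modules
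with irreducible target, so it is surjective. The second is surjective by Proposition \ref{van}. Therefore
\begin{equation}\label{iso}
H^0(\Fl^a_\bd,\cL_\la)^*\simeq\operatorname{Im}\kappa.
\end{equation}
The left side has dimension $\dim V_\la=\dim V^a_\la$, so $\kappa$ is injective.

It follows that $\jmath$ maps $\Fl^a_\bd$ into $\bP(\operatorname{Im}\kappa)=\bP(V^a_\la)$. The resulting
map extends $x\mapsto\bC\exp(x)v_\la$ from the open cell, so it is the map $\imath_\la$ of \cite{FF}, and
$\imath_\la^*\cO(1)=\cL_\la$. The theorem now follows from \eqref{iso} and Proposition \ref{van}.

The isomorphism \eqref{iso} respects the action of $G^a$. Indeed, $B$ fixes the point
$(\bC v_{\om_{d_s}})_s$ of $\prod_s\bP(V^a_{\om_{d_s}})$, so the open cell is the $G^a$-orbit of this point.
Hence its closure $\Fl^a_\bd$ is $G^a$-stable, and $\jmath$ is equivariant on it.
\end{proof}

\begin{rem}
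If all $m_s$ are positive, then $\jmath$ is a closed embedding. So $\imath_\la$ identifies $\Fl^a_\bd$ with
$\overline{G^a\cdot\bC v_\la}\subset\bP(V^a_\la)$, which is the original definition of the degenerate flag
variety. Also, by Theorem \ref{acyclic} and the projection formula, Theorem \ref{th2} holds for
$\pi_\bd^*\cL_\la$ on $R_\bd$. The $q$-character formula follows from this by the fixed point computation
of \cite[Section 5.3]{FF}, to which we have nothing to add.
\end{rem}

\begin{rem}
The proof of Proposition \ref{van} uses only the dimension of the zero scheme. So the proposition remains
true when the projections are replaced by arbitrary endomorphisms of $W$, provided that the zero scheme,
irreducible or not, has dimension $\dim\Fl_\bd$. For irreducible linear degenerations a Borel-Weil theorem
is proved in \cite{CFFFR}. Vanishing of this kind for a wider class of quiver Grassmannians is suggested in
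the introduction of \cite{FeF}.
\end{rem}

\begin{thebibliography}{CFFFR}

\bibitem[Bo]{Bo} G.~Boffi, \emph{The universal form of the Littlewood-Richardson rule},
Adv. Math. 68 (1988), 40--63.

\bibitem[BK]{BK} M.~Brion, S.~Kumar, \emph{Frobenius splitting methods in geometry and representation
theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[BLV]{BLV} R.-O.~Buchweitz, G.~Leuschke, M.~Van den Bergh, \emph{On the derived category of
Grassmannians in arbitrary characteristic}, Compos. Math. 151 (2015); arXiv:1006.1633.

\bibitem[CFFFR]{CFFFR} G.~Cerulli Irelli, X.~Fang, E.~Feigin, G.~Fourier, M.~Reineke, \emph{Linear
degenerations of flag varieties: partial flags, defining equations, and group actions},
Math. Z. 296 (2020); arXiv:1901.11020.

\bibitem[CFR]{CFR} G.~Cerulli Irelli, E.~Feigin, M.~Reineke, \emph{Quiver Grassmannians and degenerate
flag varieties}, Algebra Number Theory 6 (2012); arXiv:1106.2399.

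\bibitem[CL]{CL} G.~Cerulli Irelli, M.~Lanini, \emph{Degenerate flag varieties of type A and C are
Schubert varieties}, Int. Math. Res. Not. (2015); arXiv:1403.2889.

\bibitem[CLL]{CLL} G.~Cerulli Irelli, M.~Lanini, P.~Littelmann, \emph{Degenerate flag varieties and
Schubert varieties: a characteristic free approach}, Pacific J. Math. 284 (2016), 283--308.

\bibitem[FeF]{FeF} S.~Fedotov, E.~Feigin, \emph{PrIncipal quiver Grassmannians: conjectures},
arXiv:2512.09731.

\bibitem[Fe1]{Fe1} E.~Feigin, \emph{$\mathbb G_a^M$ degeneration of flag varieties},
Selecta Math. 18 (2012), 513--537.

\bibitem[Fe2]{Fe2} E.~Feigin, \emph{Degenerate flag varieties and the median Genocchi numbers},
Math. Res. Lett. 18 (2011), 1163--1178.

\bibitem[FF]{FF} E.~Feigin, M.~Finkelberg, \emph{Degenerate flag varieties of type A: Frobenius splitting
and BW theorem}, Math. Z. 275 (2013), 55--77; arXiv:1103.1491.

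\bibitem[FFL]{FFL} E.~Feigin, G.~Fourier, P.~Littelmann, \emph{PBW filtration and bases for irreducible
modules in type $A_n$}, Transform. Groups 16 (2011), 71--89.

\bibitem[J]{J} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Ka]{Ka} M.~Kapranov, \emph{On the derived categories of coherent sheaves on some homogeneous
spaces}, Invent. Math. 92 (1988), 479--508.

\bibitem[Kn]{Kn} A.~Knutson, \emph{Frobenius splitting, point-counting, and degeneration},
arXiv:0911.4941.

\bibitem[LMP]{LMP} V.~Lakshmibai, V.~B.~Mehta, A.~J.~Parameswaran, \emph{Frobenius splittings and
blow-ups}, J. Algebra 208 (1998), 101--128.

\bibitem[LW]{LW} A.~C.~L\H{o}rincz, J.~Weyman, \emph{Free resolutions of orbit closures of Dynkin quivers},
Trans. Amer. Math. Soc. 372 (2019); arXiv:1801.00193.

\bibitem[MOS]{MOS} A.~Marian, D.~Oprea, S.~V~Sam, \emph{On the cohomology of tautological bundles over
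Quot schemes of curves}, arXiv:2211.03901.

\bibitem[MR]{MR} V.~B.~Mehta, A.~Ramanathan, \emph{Frobenius splitting and cohomology vanishing for
Schubert varieties}, Ann. of Math. 122 (1985), 27--40.

\bibitem[Su]{Su} K.~Sutar, \emph{Orbit closures of source-sink Dynkin quivers},
Int. Math. Res. Not. (2015).

\bibitem[W]{W} J.~Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Math. 149,
Cambridge Univ. Press, 2003.

\end{thebibliography}

\end{document}
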